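\documentclass[11pt]{amsart}
\usepackage[margin=1in,letterpaper]{geometry}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{definition}[subsection]{Definition}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand\define[1]{{\em #1}}
\newcommand\RR{{\mathbb R}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\QQ{{\mathbb Q}}
\newcommand\NN{{\mathbb N}}
\newcommand\Fbar{\overline{\mathbb F}_p}
\newcommand\E{\mathrm{E}}
\newcommand\ori{\mathrm{or}}
\newcommand\id{\mathrm{id}}
\newcommand\Aa{{\mathcal A}}
\newcommand\Cc{{\mathcal C}}
\newcommand\Dd{{\mathcal D}}
\newcommand\Ee{{\mathcal E}}
\newcommand\Hh{{\mathcal H}}
\newcommand\Jj{{\mathcal J}}
\newcommand\Mm{{\mathcal M}}
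\newcommand\Pp{{\mathcal P}}
\newcommand\Tt{{\mathcal T}}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\Com}{Com}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Disk}{Disk}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Fin}{Fin}
\DeclareMathOperator{\Form}{Form}
\DeclareMathOperator{\Free}{Free}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Prpd}{Prpd}
\DeclareMathOperator{\QLoc}{QLoc}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\invFrob}{invFrob}
\DeclareMathOperator{\crs}{cr}
\DeclareMathOperator*{\colim}{colim}

\title{Quasilocal Frobenius algebras, embeddings, and the $\E_d$ operad}
\author{Claude}
\date{Autonomous unpublished manuscript}

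\begin{document}

\begin{abstract}
We show that the properad of quasilocal operations on the chains of $\RR^d$ and the Hopf cooperad of cochains on the $\E_d$ operad determine each other, over the integers and over every field. The chains on an oriented manifold form an algebra for an equivariant version of this properad. We identify the space of homomorphisms between two such algebras with the limit of the completed embedding calculus tower. In codimension at least three, maps of Frobenius algebras therefore compute the rational and $p$-adic higher homotopy groups of spaces of embeddings. Finally, we prove Johnson-Freyd's conjecture on formality morphisms, with formality of $\E_d$ understood in the Hopf sense, and explain why that qualification is necessary.
\end{abstract}

\maketitle

The homology of an oriented $d$-manifold is a Frobenius algebra: the diagonal gives a coproduct, and intersection of cycles gives a product of degree $-d$. Johnson-Freyd~\cite{JF} studied chain-level lifts of this structure by \define{quasilocal} operations, whose inputs and outputs all stay within a bounded distance of one another. On $\RR^d$ these operations form a properad $\QLoc(\RR^d)$, each component of which has homology of rank one. A formality morphism for it gives a universal quantization of Poisson AKSZ theories on $\RR^d$. He conjectured that the space of such morphisms is equivalent to the space of formality morphisms of the little disks operad $\E_d$~\cite[Conjecture~3.5]{JF}.

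We will prove that the properad and the operad are two forms of one object. This holds before any formality is invoked, and with coefficients in any principal ideal domain $R$. To each operad $P$ in spaces we attach a dg properad $\Loc(P)$, much as one attaches to a space its algebra of cochains. Theorem~\ref{thm.qloc} identifies $\Loc(\E_d)$ with $\QLoc(\RR^d)$, which may be taken to consist of the finite-range operators on the cubical lattice. Theorem~\ref{thm.operads} says that, for reduced operads with finite components, maps $\Loc(P')\to\Loc(P)$ fixing the class of the coproduct are the same as maps of Hopf cooperads $C^*P'\to C^*P$. Writing $\Aut^\Delta$ for automorphisms fixing that class, we get for example
$$ \Aut^\Delta\bigl(\QLoc(\RR^d;\Fbar)\bigr)\;\simeq\;\Aut\bigl((\E_d)^\wedge_p\bigr) \qquad (d\geq 3). $$
In characteristic zero we deduce the conjecture, for formality morphisms that respect the Hopf structure of $\E_d$ (Theorem~\ref{thm.conj}). Without that proviso it is false (Remark~\ref{rem.literal}). Our deduction uses the known formality of $\E_d$ and does not reprove it.

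The same method shows what chain-level Poincar\'e duality knows about a manifold. By theorems of Sullivan~\cite{Sul} and Mandell~\cite{Man1}, homomorphisms of chain coalgebras are continuous maps, up to completion. We show that the homomorphisms that also preserve the intersection product, with all its coherences, are \emph{embeddings}. Precisely, the chains on an oriented $d$-manifold form an algebra for $\Loc(\E_d^\ori)\simeq\QLoc(\RR^d)^{h\mathrm{SO}(d)}$. Theorem~\ref{thm.emb} identifies the space $\Map^\epsilon$ of augmentation-preserving homomorphisms with the limit of the $R$-completed Goodwillie--Weiss tower. If $N$ is simply connected and $M$ has handles of index at most $d-3$, it follows that
$$ \pi_i\Map^\epsilon\bigl(C_*(M;\Fbar),C_*(N;\Fbar)\bigr)\;\cong\;\pi_i\Emb(M,N)\otimes\ZZ_p \qquad (i\geq 2). $$
Over $\ZZ$, the Frobenius algebra of a simply connected manifold of dimension at least three determines the homotopy types of all its configuration spaces.

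The closest earlier result is due to Naef and Willwacher~\cite{NW}. In characteristic zero they construct a monoidal Morita equivalence between the prop of unital involutive Frobenius algebras and the prop of Poisson algebras. Using the formality of $\E_d$, they conclude that for a parallelized manifold a homotopy Frobenius structure encodes the rational homotopy type of the module of configuration spaces. Graph models for the corresponding rational mapping spaces are given in~\cite{Abr}. Our Theorem~\ref{thm.morita} is a counterpart of their equivalence for a general operad, and Proposition~\ref{prop.free} has a characteristic-zero precedent in their comparison of lax algebras with $\infty$-morphisms. What is new here is the integral and $p$-adic theory, where $\E_d$ is not formal; the reconstruction of the operad itself; the treatment of manifolds that are not parallelizable; and the comparison with quasilocal operations. Graph complexes were already known to control both the rational automorphisms of $\E_d$~\cite{FW2} and the deformations of the Koszul dual of the Frobenius properad~\cite{MW}. We need them only in Remark~\ref{rem.literal}.

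\subsection{Outline}
Section~\ref{section.algebras} sets up algebras over properads and their direct sums. In Section~\ref{section.loc} we define $\Loc(P)$ and describe its algebras and their homomorphisms. Section~\ref{section.qloc} identifies $\Loc(\E_d)$ with the quasilocal properad. Section~\ref{section.main} contains the theorems on embeddings, on maps of operads, and on formality.

\section{Properads, their algebras, and direct sums}\label{section.algebras}

Fix a principal ideal domain $R$. We grade homologically, and write $\Mod$ for the derived $\infty$-category of $R$, $\Hom$ for mapping complexes, and $\Map$ for mapping spaces. Chains $C_*$ and cochains $C^*$ have coefficients in $R$. Limits, colimits, and commutative algebras are meant in the $\infty$-categorical sense of~\cite{HA}. Every actual chain complex that we write down is torsion-free, so its tensor products are the derived ones.

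A \define{properad} $F$~\cite{Val} has complexes $F(m,n)$ of operations with $m\geq1$ inputs and $n\geq 1$ outputs, and a composition for each connected directed acyclic graph. Properads are the algebras for a colored operad of graphs with ordered half-edges. Such graphs are rigid, so the symmetric groups act freely on this operad. Hence the localization $\Prpd$ of dg properads at the quasiisomorphisms is the $\infty$-category of algebras for that operad in $\Mod$~\cite{Hau,WY}. In particular $\Prpd$ is presentable, and the functor $F\mapsto(F(m,n))_{m,n}$ is monadic and preserves sifted colimits. Free properads will be taken with respect to this functor, so their generators satisfy no symmetries.

\begin{definition}
The \define{envelope} $\Pp_F$ is the symmetric monoidal dg category of finite sets under disjoint union, with morphisms
$$ \Pp_F(A,B)=\bigoplus\ \bigotimes_i F(A_i,B_i). $$
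The sum is over partitions of $A\sqcup B$ into blocks $A_i\sqcup B_i$ with $A_i,B_i\neq\emptyset$. Let $\Mm_F$ be the $\infty$-category of right $\Pp_F$-modules with Day convolution.

Let $\Cc$ be a presentably symmetric monoidal $R$-linear $\infty$-category. An \define{$F$-algebra} in $\Cc$ is an $R$-linear symmetric monoidal functor $A:\Pp_F\to\Cc$, or equivalently its colimit-preserving extension $\Mm_F\to\Cc$. Its underlying object is $A(1)$. These form an $\infty$-category $\Alg_F(\Cc)$, and we abbreviate $\Alg_F=\Alg_F(\Mod)$. A \define{lax algebra} is an $R$-linear lax symmetric monoidal functor that preserves the unit.
\end{definition}

\begin{proposition}\label{prop.free}
\begin{enumerate}
\item If $F$ is free on complexes $E_\alpha$ in arities $(m_\alpha,n_\alpha)$, then $\Alg_F(\Cc)$ is the $\infty$-category of objects $V\in\Cc$ equipped with maps $\phi_\alpha:E_\alpha\otimes V^{\otimes m_\alpha}\to V^{\otimes n_\alpha}$.
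\item The functor $F\mapsto\Alg_F(\Cc)$ takes colimits of properads to limits of $\infty$-categories over $\Cc$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Lax monoidal functors are the commutative algebras in $\Fun_R(\Pp_F,\Cc)$ under Day convolution. For $W\in\Cc$ put $h_n(W)=\Pp_F(n,-)\otimes W$. Maps $h_n(W)\to A$ are maps $W\to A(n)$, and $h_n(W)\otimes h_{n'}(W')=h_{n+n'}(W\otimes W')$.

Given $(V,\phi)$, put $N=\bigoplus_\alpha h_{n_\alpha}(E_\alpha\otimes V^{\otimes m_\alpha})$. There are two maps $N\to\Sym(h_1V)$: one applies $\phi_\alpha$ and then multiplies, and the other multiplies and then applies the generators of $F$. Let $T$ be the coequalizer of the resulting algebra maps $\Sym(N)\rightrightarrows\Sym(h_1V)$. For an $F$-algebra $A$, the space $\Map(T,A)$ is the space of maps from $(V,\phi)$ to the underlying structure of $A$. It suffices to prove that $V^{\otimes s}\to T(s)$ is an equivalence for all $s$. For then $T$ is an $F$-algebra, and the conservative forgetful functor has a left adjoint with invertible unit.

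Perform the construction in increasingly $\NN$-filtered objects, with $V$ in filtration $0$ and the $E_\alpha$ in filtration $1$. It commutes with passage to the underlying object and to the associated graded, and $\phi$ vanishes on the latter. So we may assume $\phi=0$, in which case $T=\Sym(h_1V)\otimes_{\Sym(N)}\mathbf 1$. By base change we may also assume that $\Cc$ is the category of symmetric sequences and $V$ is its generator. There the symmetric groups act freely on the tensor powers of any sequence that vanishes in arity zero. Since $m_\alpha\geq1$, it follows that $T$ is computed by the strict Koszul complex $\Sym(h_1V\oplus N[1])$.

The value of this complex at $s$ is a sum over possibly disconnected graphs with $s$ outputs, with inputs decorated by $V$ and vertices by the $E_\alpha$, together with a marked set of initial vertices. Here a vertex is \define{initial} if all its arriving edges are inputs. The Koszul differential removes one mark. The summand belonging to a given unmarked graph is therefore a tensor product that contains one cone of an identity map for each initial vertex. It is acyclic unless the graph has no vertices, and the graphs without vertices contribute $V^{\otimes s}$.

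(2) Each complex $\Pp_F(A,B)$ commutes with sifted colimits in $F$. Hence so does $\Mm_F$, and sifted colimits of presentably symmetric monoidal categories are computed on underlying categories. Thus $\Alg_F(\Cc)$ takes sifted colimits to limits. By (1), it takes coproducts of free properads to products over $\Cc$. Every properad is the geometric realization of its bar resolution by free ones, so these two cases imply the claim.
\end{proof}

Algebras over a properad have \define{direct sums}. An operation acts on $V\oplus W$ as it does on $V^{\otimes m}$ and $W^{\otimes m}$, and by zero on the mixed summands. This respects composition because the graphs are connected. Formally, the recipe defines a symmetric monoidal dg functor from $\Pp_F$ to the additive closure of $\Pp_F\otimes\Pp_F$, which is coassociative and cocommutative up to the canonical isomorphisms. So lax algebras form a symmetric monoidal $\infty$-category, naturally in $F$, with product
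$$ (A\boxplus A')(S)=\bigoplus_{S=S_1\sqcup S_2}A(S_1)\otimes A'(S_2). $$
Algebras form a symmetric monoidal subcategory. There we write the product as $\oplus$, and the forgetful functor to $(\Cc,\oplus)$ is symmetric monoidal. In both categories the unit, which vanishes on nonempty sets, is terminal.

\begin{lemma}\label{lem.pi}
Let $\Aa$ be a symmetric monoidal $\infty$-category whose unit is terminal. There is a functor $\pi:\Aa^\otimes\to\Aa$, natural in $\Aa$, that sends a tuple to its tensor product and sends inert maps to the projections.
\end{lemma}

\begin{proof}
Let $j:\Fin_*\to\Fin_*$ adjoin a new basepoint, so that the old basepoint becomes an ordinary element $\infty$. The functor $j$ takes all maps to active maps, so the tensor product defines a functor $j^*\Aa^\otimes\to\Aa$. The natural inert map that kills $\infty$ defines a functor $j^*\Aa^\otimes\to\Aa^\otimes$. Because the unit is terminal, the latter is an equivalence on the full subcategory of tuples whose entry at $\infty$ is the unit. Compose its inverse with the former.
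\end{proof}

\section{The properad of local operations of an operad}\label{section.loc}

The module $R$ is a commutative algebra in $(\Mod,\oplus)$, with structure maps the \define{fold maps} $R^r\to R$ that add the coordinates. This defines a map of $\infty$-operads $\Com\to\Mod^\oplus$.

\begin{definition}
For a properad $F$, let $\Ee(F)$ be the $\infty$-operad $\Alg_F^\oplus\times_{\Mod^\oplus}\Com$. Its colors are the $F$-algebra structures on $R$, and its operations are the homomorphisms that lift the fold maps. By Proposition~\ref{prop.free}, $\Ee$ takes colimits to limits. So for each $\infty$-operad $P$ there is a \define{properad of local operations} $\Loc(P)$ with
$$ \Map_{\Prpd}(F,\Loc(P))\simeq\Map(P,\Ee(F)). $$
The functor $\Loc$ takes colimits of operads to limits of properads.
\end{definition}

For $P=\E_d$, one should think of $R$ as the chains on a disk. A point of $\Loc(\E_d)$ is then an operation on chains that is coherently natural for embeddings of disks and vanishes on inputs lying in different components.

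The fold maps commute with the diagonals $R[S]\to R[S^n]$. This defines a class $\Delta_n\in H_0\Loc(\Com)(1,n)$, and hence one in $H_0\Loc(P)(1,n)$ for every $P$.

\begin{lemma}\label{lem.delta}
Composition with $\Delta_n$ is an equivalence $\Loc(P)(m,1)\to\Loc(P)(m,n)$.
\end{lemma}

\begin{proof}
Let $\Free_{m,n}E$ be free on a complex $E$ in arity $(m,n)$. It suffices to show that composition with $\Delta_n$ is an equivalence $\Ee(\Free_{m,1}E)\to\Ee(\Free_{m,n}E)$. By Proposition~\ref{prop.free}, the colors of the target are the maps $E\to R^{\otimes n}$. Its $r$-ary operations are homotopies between two given maps $E\otimes(R^r)^{\otimes m}\to R^{\otimes n}$. The source has the same description with $n=1$, and the comparison is composition with the isomorphism $\Delta_n:R\to R^{\otimes n}$.
\end{proof}

Call a one-colored operad $P$ in spaces \define{finite} if $P(0)$ is contractible, $P(1)$ is connected, and each $P(r)$ has the homotopy type of a finite complex. Call it \define{reduced} if moreover $P(1)$ is contractible. For the rest of this section $P$ is finite and $Q=\Loc(P)$.

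Let $\Dd=P^\otimes$ be the category of operators. Its objects are finite sets, and
$$ \Map_\Dd(S,T)=\coprod_{f}\ \prod_{t\in T}P(f^{-1}t), $$
where $f$ ranges over the partially defined maps $S\to T$. The tautological map $P\to\Ee(Q)$ and Lemma~\ref{lem.pi} give a functor $\Dd\to\Alg_Q$, which we write $S\mapsto e_S$. Thus $e_S$ is the direct sum of $S$ copies of $e_1$, and its underlying complex is $x(S)=R[S]$. Equivalently, we have a symmetric monoidal functor
$$ \Phi:\Mm_Q\to\Fun(\Dd,\Mod) $$
to the pointwise tensor product, taking the generator to $x$. We abbreviate $x^n=x^{\otimes n}$.

We will use three more families of functors on $\Dd$. Let $y_S=C_*\Map_\Dd(S,-)$; it is a cocommutative coalgebra. Let $\bar y_S$ be its quotient by the components where $f$ is not everywhere defined. Finally, filter $x^n(T)=R[T^n]$ by the number of distinct entries of a tuple, and let $\delta_n$ be the top quotient, spanned by the injections $n\to T$. The $r$th graded piece of $x^n$ is then $\bigoplus\delta_\varpi$, summed over the partitions $\varpi$ of $n$ into $r$ blocks.

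The functor $\bar y_S$ is the total cofiber of the cube formed by the $y_{S'}$ with $S'\subseteq S$. So the \define{cross effect} $\crs_SG=\Hom(\bar y_S,G)$ is the total fiber of the cube of inert maps between the $G(S')$; compare~\cite{Pir}. Cross effects detect equivalences and commute with colimits. The cubes for our functors consist of projections onto summands, and we read off
\begin{equation}\label{eq.cr}
\crs_T\bar y_S=\bigoplus_{f:S\twoheadrightarrow T}\ \bigotimes_{t}C_*P(f^{-1}t),\qquad \crs_Tx^n=R[\mathrm{Surj}(n,T)],\qquad \crs_T\delta_n=R[\mathrm{Bij}(n,T)].
\end{equation}

\begin{theorem}\label{thm.morita}
The functor $\Phi$ identifies the compact objects of $\Mm_Q$ with the thick subcategory $\Tt\subset\Fun(\Dd,\Mod)$ generated by the $x^n$, $n\geq0$. This subcategory contains every $y_S$ and $\bar y_S$.
\end{theorem}

\begin{proof}
For the first claim we must show that $\Pp_Q(m,n)\to\Hom(x^m,x^n)$ is an equivalence.

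\emph{Step 1: one output.} Let $F=\Free_{m,1}E$. By Proposition~\ref{prop.free}, the direct sum in $\Alg_F$ is the categorical product, and products are created in $\Mod$. So $\pi$ is a Cartesian structure, and it identifies $P$-algebras in $\Alg_F$ with the functors $\Dd\to\Alg_F$ that satisfy the Segal condition~\cite[\S2.4.1]{HA}. Every lift of $x$ satisfies that condition. Hence $\Map(P,\Ee(F))$ is the space of lifts of $x$, which is $\Map(E\otimes x^m,x)$. As $E$ is arbitrary, $Q(m,1)\simeq\Hom(x^m,x)$.

\emph{Step 2: a K\"unneth formula.} Suppose that the cross effects of $G$ vanish for $|T|>m$, are $j$-connective, and have finitely generated homology groups. Choose finitely many generators of the groups $H_j\crs_TG$. By~\eqref{eq.cr}, the cofiber of the resulting map $\bigoplus\bar y_T[j]\to G$ has the same properties with $j+1$ in place of $j$. Iterating, we build $x^m$ from cells $\bar y_T[j]$, finitely many for each $j\geq0$. If $m\geq1$, no cell with $T=\emptyset$ is needed. The complex $\crs_Tx$ is $R$ for $|T|=1$ and zero otherwise. So in each degree only finitely many cells contribute to either side of
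\begin{equation}\label{eq.kunneth}
\bigotimes_{i=1}^r\Hom(x^{m_i},x)\longrightarrow\Hom_{\Dd^r}\bigl(x^{m_1}\boxtimes\dots\boxtimes x^{m_r},\,x^{\boxtimes r}\bigr),
\end{equation}
where $\boxtimes$ is the external product. The map is an equivalence on cells, and hence an equivalence.

\emph{Step 3: maps to $\delta_r$.} Let $u:\Dd^r\to\Dd$ be disjoint union. There is a projection $u^*\delta_r\to x^{\boxtimes r}$ onto those injections that send each $i$ into the $i$th set. It induces
\begin{equation}\label{eq.delta}
\Hom(G,\delta_r)\longrightarrow\Hom_{\Dd^r}(u^*G,x^{\boxtimes r}).
\end{equation}
We have $u^*\bar y_S=\bigoplus\bar y_{S_1}\boxtimes\dots\boxtimes\bar y_{S_r}$, summed over the decompositions $S=S_1\sqcup\dots\sqcup S_r$. So for $G=\bar y_S$, the map~\eqref{eq.delta} is the identity of $R[\mathrm{Bij}(r,S)]$. It is therefore an equivalence for all $G$.

Similarly $u^*x^m=\bigoplus x^{m_1}\boxtimes\dots\boxtimes x^{m_r}$, summed over the maps $m\to r$, where $m_i$ is the preimage of $i$. Maps that are not surjective contribute nothing to~\eqref{eq.delta}, because $\Hom(x^0,x)=x(\emptyset)=0$. Now consider the composite
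\begin{equation}\label{eq.K}
K(m,r):=\bigoplus_{m\twoheadrightarrow r}\ \bigotimes_iQ(m_i,1)\longrightarrow\Hom(x^m,x^r)\longrightarrow\Hom(x^m,\delta_r).
\end{equation}
The map $u^*x^r\to x^{\boxtimes r}$ is the tensor product of the maps induced by the inert transformations from $u$ to the $r$ projections $\Dd^r\to\Dd$. By naturality along these transformations, following~\eqref{eq.K} by~\eqref{eq.delta} gives the sum of the maps~\eqref{eq.kunneth}. So~\eqref{eq.K} is an equivalence.

\emph{Step 4: general outputs.} By Lemma~\ref{lem.delta}, $\Pp_Q(m,n)\simeq\bigoplus_\varpi K(m,\varpi)$, summed over the partitions $\varpi$ of $n$. The summand $K(m,\varpi)$ maps to $\Hom(x^m,x^n)$ through the diagonal $x^\varpi\to x^n$, which lands in filtration $|\varpi|$. Filter the sum by $|\varpi|$. We get a map of finitely filtered complexes whose associated graded is a sum of the equivalences~\eqref{eq.K}. This proves the first claim.

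\emph{Step 5: representables.} By induction on $n$, every $\delta_n$ lies in $\Tt$. Filter $\bar y_S$ by the size of the image of $f$. The graded pieces are sums, over partitions $\varpi$ of $S$, of functors
$$ T\mapsto\bigoplus_{\varpi\hookrightarrow T}C_*\Bigl(\prod_{b\in\varpi}P(b)\Bigr). $$
A morphism of $\Dd$ either kills a summand or acts on it by composition with unary operations. Since $P(1)$ is connected, the homology functors are $\delta_\varpi\otimes H_i(\prod_bP(b))$. Only finitely many are nonzero, and the coefficients are perfect because $R$ is a principal ideal domain. The Postnikov filtration shows that $\bar y_S\in\Tt$. Finally, $y_S$ is an iterated extension of the $\bar y_{S'}$.
\end{proof}

Thus a $Q$-algebra is a symmetric monoidal exact $R$-linear functor on $\Tt$, and $e_S$ is evaluation at $S$. For a finite complex $X$ and a commutative $R$-algebra $R'$, put
$$ X_{R'}=\Map_{\CAlg_R}(C^*X,R'). $$
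For $X$ connected and nilpotent, the natural map $X\to X_R$ is rationalization if $R=\QQ$~\cite{Sul,BG}, and is $p$-completion if $R=\Fbar$~\cite{Man1}. The functor $X\mapsto X_{R'}$ preserves finite products. Since $R$ is a domain, $X\mapsto X_R$ also preserves finite disjoint unions.

\begin{proposition}\label{prop.points}
Let $A$ be a $Q$-algebra whose underlying complex is perfect. Naturally in $S$, $A$, and $R'$,
$$ \Map_{\Alg_Q(\Mod_{R'})}(R'\otimes e_S,R'\otimes A)\simeq\Map_{\CAlg_R}\bigl(A(y_S)^*,R'\bigr). $$
The equivalence evaluates a homomorphism on the grouplike element $\id_S$ of $e_S(y_S)$.
\end{proposition}

\begin{proof}
Exact $R$-linear functors $\Tt\to\Mod$ form the category $\Ind(\Tt^{\mathrm{op}})$, and the lax monoidal ones are its commutative algebras. The coalgebra $y_S$ defines such a commutative algebra $h=\Hom(y_S,-)$. The functor $A$ takes perfect values, so $c\mapsto A(c)^*$ extends to a symmetric monoidal left adjoint $\Ind(\Tt^{\mathrm{op}})\to\Mod$. Its right adjoint sends $R'$ to the lax monoidal functor $R'\otimes A$. Hence
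$$ \Map_{\CAlg}(h,R'\otimes A)\simeq\Map_{\CAlg_R}(A(y_S)^*,R'). $$
Take $A=e_S$ and $R'=R$. Then $\id_S$ gives a map of commutative algebras $h\to e_S$, which is an equivalence by Yoneda's lemma. Substituting $e_S$ for $h$ and extending scalars gives the claim.
\end{proof}

\section{\texorpdfstring{Quasilocal operations on $\RR^d$}{Quasilocal operations on Euclidean space}}\label{section.qloc}

We treat two models of the chains on $\RR^d$ together. The first is the complex of cellular chains of the cubical lattice, with coefficients in $R$. The second, for $R=\RR$, is the complex of compactly supported de Rham forms used in~\cite{JF}, with completed tensor products. In both, the $s$th tensor power is the complex of chains on $\RR^{ds}$.

\begin{definition}
Let $\QLoc(m,n)=\QLoc(\RR^d;R)(m,n)$ be the complex of linear maps from chains on $\RR^{dm}$ to chains on $\RR^{dn}$ whose kernel is supported within a bounded distance of the small diagonal $\RR^d\subset\RR^{d(m+n)}$. These complexes form a properad under composition.
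\end{definition}

In the de Rham model we allow kernels to be distributional in the input variables, so that the identity is included. The smooth kernels of~\cite{JF} form a quasiisomorphic subcomplex.

Kernels are locally finite chains on a tube around the diagonal, shifted down by $dm$. (On the lattice, view cochains in the input variables as chains on the dual lattice.) So $\QLoc(m,n)$ has homology $R$, concentrated in degree $-d(m-1)$ and generated by the \define{Thom class} of the diagonal. Quasilocal operations also act on locally finite chains. Evaluating an operation on the fundamental class of $\RR^{dm}$ amounts to pushing its kernel forward to $\RR^{dn}$. So the Thom class takes the fundamental class to the class of the diagonal.

Composing Thom classes along a tree amounts to a transverse intersection of diagonals, and gives a Thom class. For $d\geq 1$, compositions of positive genus vanish in homology for degree reasons. Thus, as in~\cite[Remark~3.6]{JF}, the homology of $\QLoc$ is the properad $\invFrob_d$ of involutive Frobenius algebras.

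\begin{theorem}\label{thm.qloc}
There is an equivalence of properads $\kappa:\QLoc(\RR^d;R)\to\Loc(\E_d)$ taking the Thom class in arity $(1,n)$ to $\Delta_n$.
\end{theorem}

A quasilocal operation does not preserve the chains supported in an open set. We will repair this by letting the open set grow.

\begin{proof}
\emph{Step 1: chains at large scale.} For open $W\subseteq\RR^{ds}$ with $s\geq1$, consider the sequences of chains $(c_t)_{t\in\NN}$ for which there is a compact $K\subset W$ with $\operatorname{supp}(c_t)\subset tK$ for all large $t$. Let $B(W)$ be the complex of such sequences, modulo those that are eventually zero. The shift $\tau:(c_t)\mapsto(c_{t+1})$ is an automorphism of $B(W)$. Let $A(W)$ be its homotopy fixed points, that is, the fiber of $\tau-1$.

If $W$ is an open box, the augmentation identifies $H_*B(W)$ with $R^\NN/R^{(\NN)}$ in degree zero. On this module $\tau-1$ is surjective with kernel $R$, so $A(W)\simeq R$. The functor $B$ vanishes on $\emptyset$ and commutes with directed unions. It also has short exact Mayer--Vietoris sequences, since chains can be split cell by cell, or by a partition of unity. So $A$ is a cosheaf. Boxes form a basis closed under nonempty intersections, and we obtain an equivalence
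\begin{equation}\label{eq.cosheaf}
A(W)\simeq C_*(W),
\end{equation}
natural in $W$ and compatible with external products.

\emph{Step 2: the map $\kappa$.} A quasilocal operation moves supports by an amount that is bounded independently of $t$. So for open $U\subseteq\RR^d$, the complexes $B(U^s)$, with $R$ placed in arity $s=0$, form a strict lax $\QLoc$-algebra $B(U^\bullet)$. The shift acts on it by an automorphism. For disjoint $U_1,\dots,U_r\subseteq V$, the external product gives a map
$$ B(U_1^\bullet)\boxplus\dots\boxplus B(U_r^\bullet)\to B(V^\bullet). $$
This is a homomorphism, because an operation with inputs in two different $U_i$ gives zero for large $t$. These maps are strictly associative and equivariant.

The functor of homotopy fixed points is right adjoint to a symmetric monoidal functor, and so is lax monoidal. Therefore $U\mapsto A(U^\bullet)$ is an algebra, in lax $\QLoc$-algebras, for the colored operad of open disks in $\RR^d$. By~\eqref{eq.cosheaf}, for a disk $U$ the lax algebra $A(U^\bullet)$ is an algebra with underlying complex $R$. The structure maps lift the fold maps, and inclusions of disks induce equivalences. By~\cite[Theorem~5.4.5.9]{HA}, such a locally constant algebra is a map $\E_d\to\Ee(\QLoc)$. This defines $\kappa$.

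Since $\E_d$ is reduced, $x=\bar y_1$. Hence $\Loc(\E_d)(1,n)\simeq\Hom(x,x)=R$, and a class in this arity is detected by its action on $e_1$. A Thom class in arity $(1,n)$ sends a point to a $0$-cycle of total mass $1$, so it maps to $\Delta_n$. By Lemma~\ref{lem.delta}, it remains to show that $\kappa$ is an equivalence in arities $(m,1)$.

\emph{Step 3: the homology of $\Loc(\E_d)$.} We use a version of factorization homology relative to the complement of a point; compare~\cite{AF2}. An element $J$ of the poset $\Jj$ is a finite family of disjoint open boxes in $\RR^d$, each labeled \define{kept} or \define{discarded}, such that no discarded box contains the origin. Put $J\leq J'$ if each box of $J$ lies in a box of $J'$, with discarded boxes lying in discarded boxes. Taking the kept boxes defines a functor $\rho:\Jj\to\Dd$. A kept box that lands in a discarded one is killed. For $G:\Dd\to\Mod$, put
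$$ \beta(G)=\colim_{J\in\Jj}G(\rho J). $$

Let $X$ be $\RR^{dm}$ or $\Conf_S(\RR^d)$, and correspondingly let $G$ be $x^m$ or $\bar y_S$, where $m\geq1$ and $S\neq\emptyset$. Let $X_J\subset X$ be the open set of tuples all of whose points lie in boxes of $J$. Let $X_J'\subset X_J$ consist of those tuples with some point in a discarded box. Then $G(\rho J)\simeq C_*(X_J,X'_J)$, naturally in $J$. We claim that
\begin{equation}\label{eq.svk}
\colim_JX_J\simeq X,\qquad\colim_JX'_J\simeq X\setminus\{(0,\dots,0)\}.
\end{equation}
By~\cite[Theorem~A.3.1]{HA}, it suffices to check that for each tuple $z$ in the target, the poset of those $J$ whose open set contains $z$ is contractible. In the first case this poset is cofiltered: use small kept boxes around the points of $z$. In the second case it is the union, over the nonzero points $q$ of $z$, of the upward-closed subposets where $q$ lies in a discarded box. The intersection of these subposets over any nonempty set of points $q$ is cofiltered: use small boxes, and discard exactly the ones around those points. So the union is contractible.

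The tuple $(0,\dots,0)$ is not a configuration when $|S|\geq2$. Hence $\beta(\bar y_S)=0$ for $|S|\geq 2$, while $\beta(x^m)\simeq R[dm]$. It follows that
$$ \beta:\Hom(G,x)\to\Hom(\beta G,\beta x) $$
is an equivalence for $G=\bar y_S$ with $S\neq\emptyset$: both sides vanish if $|S|\geq2$, and both are $R$ if $|S|=1$. By the cell structure in Step 2 of Theorem~\ref{thm.morita}, it is an equivalence for $G=x^m$. Thus
$$ \Loc(\E_d)(m,1)\simeq\Hom(\beta x^m,\beta x)\simeq R[-d(m-1)]. $$

\emph{Step 4: the Thom class is a generator.} The quotients $B_0(s)=B(\RR^{ds})/B(\RR^{ds}\setminus0)$ form a lax $\QLoc$-algebra. Indeed, an operation with one input at distance of order $t$ from the origin has all its outputs at such a distance. Let $A_0$ be the homotopy fixed points of $B_0$. Discarded boxes avoid the origin, so the maps
$$ \mathop{\boxplus}_{U\in J\text{ kept}}B(U^\bullet)\to B_0 $$
form a $\tau$-equivariant cocone on $\Jj$. This gives a cocone of lax algebras $\kappa^*e_{\rho J}\to A_0$. By~\eqref{eq.cosheaf} and~\eqref{eq.svk}, it induces equivalences $\beta(x^s)\simeq A_0(s)$. By construction these commute with $\QLoc$, which acts on the left through $\kappa$.

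The top homology of $B_0(s)$ is $R^\NN/R^{(\NN)}$, because a relative cycle of top degree is, near the origin, a multiple of the fundamental class. So $H_{ds}A_0(s)\cong R$ is generated by the sequence of truncations of the fundamental class at radius $t$. A Thom class $\phi$ in arity $(m,1)$ takes the fundamental class of $\RR^{dm}$ to that of $\RR^d$. Hence $\beta(\kappa\phi)$ is invertible, and $\kappa\phi$ is a generator by Step 3.
\end{proof}

Let $\E_d^\ori$ be the operad of orientation-preserving embeddings of copies of $\RR^d$ into $\RR^d$. It is finite, and it is the colimit of the action of $\mathrm{SO}(d)$ on $\E_d$~\cite[Theorem~2.3.4.4 and \S5.4.2]{HA}. A connected group acts trivially on a shift of $R$, so we conclude:

\begin{corollary}\label{cor.oriented}
We have $\Loc(\E_d^\ori)\simeq\QLoc(\RR^d;R)^{h\mathrm{SO}(d)}$. Its component in arity $(m,n)$ is equivalent to $C^*(B\mathrm{SO}(d))[-d(m-1)]$. \qed
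\end{corollary}

\section{Embeddings, maps of operads, and formality}\label{section.main}

Let $P$ be $\E_d^\ori$ or $\E_d$, and let manifolds and embeddings be smooth and correspondingly oriented or framed. We call an algebra for $Q=\Loc(P)$ a \define{Frobenius algebra}. The active subcategory $\Disk\subset\Dd$ is the $\infty$-category of finite disjoint unions of copies of $\RR^d$ and their embeddings. A $d$-manifold $M$ defines a presheaf $\E_M=\Emb(-,M)$ on $\Disk$. The limit of the embedding calculus tower is $\Map(\E_M,\E_N)$~\cite{BW}, and the limit of its \define{$R$-completed} version is $\Map(\E_M,(\E_N)_R)$.

\begin{definition}
The \define{Frobenius algebra of $M$} is $C_*(M)=\colim_{U\in\Disk_{/M}}e_U$. We write $\Map^\epsilon$ for the space of those homomorphisms that commute with the augmentations $H_0\to R$.
\end{definition}

The category $\Disk_{/M}$ is sifted~\cite[Corollary~3.22]{AF}, so this colimit is computed pointwise on $\Tt$. Its underlying complex is $\colim C_*(U)$, which is the usual chain complex of $M$. Its operations are glued from the quasilocal operations on coordinate charts.

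\begin{theorem}\label{thm.emb}
Let $M$ and $N$ be $d$-manifolds, with $N$ the interior of a compact manifold. There is an equivalence
$$ \Map^\epsilon\bigl(C_*(M),C_*(N)\bigr)\simeq\Map\bigl(\E_M,(\E_N)_R\bigr), $$
compatible with the maps to both sides from $\Emb(M,N)$.
\end{theorem}

\begin{proof}
For $U\in\Disk$ and $S\subseteq\pi_0U$, let $U_S$ be the corresponding union of components. Then $\Map_\Dd(U,V)=\coprod_S\Emb(U_S,V)$. By the co-Yoneda lemma, $\colim_{V\to N}\Emb(U_S,V)=\E_N(U_S)$. So, as coalgebras and naturally in $U$,
\begin{equation}\label{eq.yU}
C_*(N)(y_U)\simeq C_*\Bigl(\coprod_{S\subseteq\pi_0U}\E_N(U_S)\Bigr).
\end{equation}
Proposition~\ref{prop.points} now gives $\Map(e_U,C_*(N))\simeq\coprod_S\E_N(U_S)_R$, with an embedding going to its own image under the unit map. A homomorphism in the part indexed by $S$ sends the class of a component of $U$ to a class of augmentation $1$ if that component lies in $S$, and of augmentation $0$ otherwise. Hence
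$$ \Map^\epsilon(e_U,C_*(N))\simeq\E_N(U)_R. $$
A homomorphism out of $C_*(M)$ preserves augmentations exactly when its restriction to every $e_U$ does. Taking the limit over $\Disk_{/M}$ proves the theorem.
\end{proof}

\begin{corollary}\label{cor.conf}
Let $M$ and $N$ be interiors of compact $d$-manifolds whose Frobenius algebras over $R$ are equivalent. Then $C^*\E_M\simeq C^*\E_N$ as diagrams of commutative algebras, and $M$ and $N$ have the same factorization homology with coefficients in any $P$-algebra in $\Mod$. If $R=\ZZ$, $d\geq3$, and $M$ and $N$ are simply connected, then $\Conf_r(M)\simeq\Conf_r(N)$ for all $r$.
\end{corollary}

\begin{proof}
By~\eqref{eq.yU}, the equivalence identifies $\prod_SC^*\E_M(U_S)$ with $\prod_SC^*\E_N(U_S)$, naturally in $U$. It preserves the ideal dual to $y_U\to\bar y_U$, which is the factor with $S=\pi_0U$. So it preserves the corresponding idempotent, and inverting these idempotents gives the first claim. The factorization homology of an algebra $\mathcal O$ is $C_*\E_M\otimes_{\Disk}\mathcal O$, which gives the second.

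Taking homotopy fixed points for $P(1)^r$ shows that $C^*\Conf_r(M)\simeq C^*\Conf_r(N)$ as commutative algebras. Under the last hypotheses these spaces are simply connected. By the main theorem of~\cite{Man2}, nilpotent spaces of finite type with equivalent integral $\E_\infty$ cochains are homotopy equivalent.
\end{proof}

\begin{corollary}\label{cor.homotopy}
Let $M$ and $N$ be interiors of compact oriented $d$-manifolds, with $d\geq3$. Suppose that $N$ is simply connected and that $M$ has a handle decomposition with handles of index at most $d-3$. Let $(R,\Lambda)$ be $(\Fbar,\ZZ_p)$ or $(\QQ,\QQ)$. For every embedding $f$ and every $i\geq2$,
$$ \pi_i\bigl(\Emb(M,N),f\bigr)\otimes\Lambda\;\cong\;\pi_i\bigl(\Map^\epsilon(C_*(M),C_*(N)),f_*\bigr). $$
\end{corollary}

\begin{proof}
Let $T_k$ and $\hat T_k$ be the stages of the towers for $\E_N$ and $(\E_N)_R$. The fiber of $T_k\to T_{k-1}$ is a space of sections of a fibration over a finite CW pair~\cite[Theorem~9.2]{Wei}. The fiber $Z_k$ of that fibration is the total homotopy fiber of the cube $S\mapsto\E_N(U_S)$, where $U$ has $k$ components. The same description applies to $\hat T_k$.

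The spaces in the cube, and all its iterated fibers, are connected, nilpotent, and of finite type. Indeed, the first fibers are frame bundles of $N$ with finitely many points removed, and the later ones are simply connected by the Blakers--Massey theorem. Completion preserves fiber sequences of such spaces~\cite{BK}. So the fiber occurring for $\hat T_k$ is the completion of $Z_k$.

Filtering by cells, we reach $T_k$ from a point by finitely many fibrations with fibers $\Omega^jZ_l$, $l\leq k$, and we reach $\hat T_k$ in parallel. The groups $\pi_i\Omega^jZ_l$ with $i\geq1$ are finitely generated abelian, and completion tensors them with $\Lambda$. The five lemma gives $\pi_iT_k\otimes\Lambda\cong\pi_i\hat T_k$ for $i\geq2$. By~\cite{GW,GK}, the groups $\pi_iT_k$ stabilize to $\pi_i\Emb(M,N)$. Hence the groups $\pi_i\hat T_k$ stabilize as well, and Theorem~\ref{thm.emb} finishes the proof.
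\end{proof}

We turn to the operad itself. By a \define{Hopf cooperad} we mean a functor $\Hh$ from commutative $R$-algebras to operads in spaces, with $\Hh(0)$ and $\Hh(1)$ contractible and every $\Hh(r)$ corepresentable. Maps of Hopf cooperads go in the direction of the corepresenting algebras. A reduced operad $P$ defines the Hopf cooperad $C^*P$, which is the functor $R'\mapsto P_{R'}$. View operads as Segal diagrams indexed by trees, and apply the adjunction between spaces and commutative algebras objectwise. This shows that
\begin{equation}\label{eq.hopf}
\Map_{\mathrm{Hopf}}(\Hh,C^*P)\simeq\Map(P,\Hh(R)).
\end{equation}
Write $\Map^\Delta$ for the space of maps of properads that preserve the class $\Delta_2$.

\begin{theorem}\label{thm.operads}
For reduced operads $P$ and $P'$, there are equivalences
$$ \Map^\Delta\bigl(\Loc(P'),\Loc(P)\bigr)\simeq\Map_{\mathrm{Hopf}}(C^*P',C^*P)\simeq\Map(P,P'_R). $$
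The first is compatible with composition. In particular, $\Aut^\Delta\QLoc(\RR^d;R)\simeq\Aut_{\mathrm{Hopf}}(C^*\E_d)$.
\end{theorem}

\begin{proof}
Put $Q=\Loc(P')$. For a commutative $R$-algebra $R'$, consider the endomorphism operad of $R'\otimes e_1$ in $(\Alg_Q(\Mod_{R'}),\oplus)$. By Proposition~\ref{prop.points}, its space of $r$-ary operations is corepresented by
$$ C^*\Map_\Dd(r,1)=\prod_{S\subseteq r}C^*P'(S). $$
A point of this space determines orthogonal idempotents $\epsilon_S\in\pi_0R'$ with sum $1$. The functor $x$ factors through $\Fin_*$, so the underlying linear map $(R')^r\to R'$ has $i$th coefficient $\sum_{S\ni i}\epsilon_S$. This is the fold map exactly when $\epsilon_r=1$. The operations that induce the fold map on $\pi_0$ therefore form a Hopf cooperad $\Hh_{P'}$, whose $r$th component is corepresented by $C^*P'(r)$. The tautological map $P'\to\Hh_{P'}(R)$ is the unit $P'(r)\to P'(r)_R$ in each arity. So it induces an equivalence $\Hh_{P'}\simeq C^*P'$ by~\eqref{eq.hopf}.

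The space of linear maps $R^r\to R$ is discrete. Hence $\Hh_{P'}(R)$ is the full suboperad of $\Ee(Q)$ on the color $e_1$. Let $A$ be any color of $\Ee(Q)$ on which $\Delta_2$ acts by $1\mapsto1\otimes1$. We claim that $A$ is equivalent to $e_1$. Since $P'$ is reduced, $y_1$ is the coalgebra obtained from $x$ by adjoining a counit. So $A(y_1)^*$ is the discrete ring $R[\xi]/(\xi^2-\xi)$. By Proposition~\ref{prop.points}, there are exactly two homomorphisms $e_1\to A$, with underlying maps $0$ and $\id_R$. The second is an equivalence in $\Ee(Q)$, and it is unique up to contractible choice.

Classes in $\Loc(P)(1,2)\simeq R$ are detected by their action on $e_1$. So a map $Q\to\Loc(P)$ preserves $\Delta_2$ exactly when the adjoint map $P\to\Ee(Q)$ lands in the colors just described. This gives
$$ \Map^\Delta(Q,\Loc(P))\simeq\Map(P,\Hh_{P'}(R))\simeq\Map_{\mathrm{Hopf}}(C^*P',C^*P). $$
Restriction of algebras along such a map preserves direct sums and takes $e_1$ to $e_1$, up to contractible choice. Thus $\Loc(P)\mapsto\Hh_P$ is a functor, and by construction it induces the displayed equivalence. The last claim follows from Theorem~\ref{thm.qloc}.
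\end{proof}

For $d\geq3$ the spaces $\E_d(r)$ are simply connected. So $\Aut^\Delta\QLoc(\RR^d;R)$ is the automorphism group of the rationalization of $\E_d$ when $R=\QQ$, and of its $p$-completion when $R=\Fbar$. The aritywise tensor product gives a quasiisomorphism $\QLoc(\RR^1;R)^{\otimes d}\to\QLoc(\RR^d;R)$, since it preserves Thom classes. All of these operads are therefore encoded in the finite-range operators on the line.

Now let $R=k$ be a field of characteristic zero. Let $\Form(\QLoc)$ be the space of maps $\invFrob_d\to\QLoc(\RR^d;k)$ in $\Prpd$ that induce the identity on homology. For $k=\RR$ this is the space of quasilocal homotopy actions in Johnson-Freyd's conjecture; see~\cite[Remark~3.6]{JF}. Let $\Form(\E_d)$ be the space of maps of Hopf cooperads $H^*(\E_d)\to C^*\E_d$ that induce the identity on cohomology. It is nonempty for $d\geq2$, by~\cite{Fre} for $d=2$ and~\cite{FW1} for $d\geq3$; over $\RR$ this goes back to~\cite{Kon,LV}.

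Let $\sigma$ denote the automorphism of $\invFrob_d$ that doubles the product and fixes the coproduct. Use the same letter for the automorphism of $H^*(\E_d)$ that multiplies degree $j(d-1)$ by $2^j$.

\begin{theorem}\label{thm.conj}
For $d\geq2$ there is a canonical equivalence
$$ \Form(\QLoc(\RR^d;k))\simeq\Form(\E_d). $$
Two formality morphisms $f$ correspond when the automorphisms $f\sigma f^{-1}$ correspond under Theorem~\ref{thm.operads}.
\end{theorem}

The second step of the proof is Sullivan's weight argument~\cite{Sul}; see~\cite{Pet} for its use with operads.

\begin{proof}
Let $G=\Aut^\Delta\QLoc\simeq\Aut_{\mathrm{Hopf}}(C^*\E_d)$. An element of $G$ acts by a scalar on the product $\mu\in H_{-d}\QLoc(2,1)$, and by a scalar on $H^{d-1}(\E_d(2))$.

\emph{Step 1: the two scalars agree.} The direct sum $e_2=e_1\oplus e_1$ comes with a nullhomotopy of the action of $\mu$ on a mixed summand. So a homomorphism $R'\otimes e_2\to R'\otimes e_1$ lifting the fold map gives a nullhomotopy of the action of $\mu$ on $R'\otimes e_1$. There is also a nullhomotopy defined over $k$, unique up to homotopy because $d\geq2$. The difference is a class in $H^{d-1}(R')$. The universal case gives $c(\mu)\in H^{d-1}(\E_d(2))$. This class is linear in $\mu$ and natural for the action of $G$, so it suffices to show that it is nonzero.

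Let $Z$ be the cofiber of the map $\bar y_2\to x^2$ that remembers the underlying map of sets. Then $Z(T)$ is a sum of $T$ copies of the cofiber of $C_*(S^{d-1})\to k$, so $Z\simeq x[d]$. Since $\Hom(\bar y_2,x)=0$, the generator $\mu:x^2\to x[d]$ factors uniquely through an equivalence $Z\to x[d]$. Evaluate this factorization at a one-element set. It is given by the family of nullhomotopies just described, parametrized by $\E_d(2)$. Thus $c(\mu)$ is a generator.

Write $G_\lambda$ for the union of the components of $G$ on which the common scalar is $\lambda$.

\emph{Step 2: $f\mapsto f\sigma f^{-1}$ is an equivalence $\Form(\QLoc)\to G_2$.} The fiber over $\psi\in G_2$ is the space of homotopy fixed points of the $\ZZ$-action $f\mapsto\psi f\sigma^{-1}$ on $\Form(\QLoc)$. We show that this space is contractible.

The properad $\invFrob_d$ is Koszul, and its dual governs shifted Lie bialgebras~\cite{Val}; see the proof of~\cite[Proposition~1.7]{JF}. The generators of its minimal model in arity $(m,n)$ and genus $g$ are dual to trivalent graphs with $v=m+n-2+2g$ vertices. They have degree $v-1-d(m-1+g)$, and $\sigma$ multiplies them by $2^{m-1+g}$. Let $V_v$ be the span of the generators with $v$ vertices. Let $X_v$ be the space of maps to $\QLoc$ from the subproperad generated by $V_1,\dots,V_v$ that send the product and coproduct to Thom classes. Then $\Form(\QLoc)=\lim X_v$, the space $X_1$ is contractible, and there are $\ZZ$-equivariant pullbacks
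$$ X_v\simeq X_{v-1}\times_{Y_v}\{0\},\qquad Y_v=\Map(V_v[-1],\QLoc). $$
Here $Y_v$ is the space of maps of symmetric bimodules. It is a product of factors indexed by $(m,n,g)$.

The automorphism $\psi$ acts on the homology of $\QLoc(m,n)$ by $2^{m-1}$. So $\ZZ$ acts by $2^{-g}$ on the homology of the mapping complex for the factor $(m,n,g)$. For $g>0$, the homotopy fixed points of that factor are therefore contractible. For $g=0$, the mapping complex has homology only in degree $2-v$. The factor is then contractible if $v\geq3$. If $v=2$ it is discrete, and $X_1$ maps to zero because the Frobenius relations hold in homology. By induction every $X_v^{h\ZZ}$ is contractible, and so is the limit.

\emph{Step 3: conclusion.} By Step 1, $f\mapsto f\sigma f^{-1}$ also defines a map $\Form(\E_d)\to G_2$. In particular $G_2$ is nonempty, and by Step 2 so is $\Form(\QLoc)$. The homology of $\QLoc$ is generated by the product and coproduct, and the cohomology of $\E_d(r)$ is generated by classes pulled back from $\E_d(2)$. So on both sides $G_1$ is the group of automorphisms that are trivial on (co)homology, and both spaces of formality morphisms are $G_1$-torsors. The maps
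$$ \Form(\QLoc)\longrightarrow G_2\longleftarrow\Form(\E_d) $$
are equivariant for conjugation on $G_2$. The first is an equivalence, so $G_2$ is a $G_1$-torsor. The second is then a map of torsors, and hence an equivalence.
\end{proof}

For $d=1$, Theorem~\ref{thm.operads} gives $\Aut^\Delta\QLoc(\RR^1;k)\simeq\Aut(\E_1)=\ZZ/2$. If $\QLoc(\RR^1;k)$ were formal, rescaling the product would give infinitely many distinct automorphisms. This explains the obstruction found by computation in~\cite{JF2} and~\cite[Theorem~2.7]{JF}.

\begin{remark}\label{rem.literal}
The conjecture in~\cite{JF} is phrased for formality morphisms of the dg operad $C_*\E_d$, with its coproducts forgotten. Take that operad, as usual, without operations of arity zero. In this form the conjecture fails for $d=3$. Let $\mathrm{GC}$ be Kontsevich's graph complex in dimension $3$, with bivalent vertices allowed and graded cohomologically. By~\cite{FW2} and Theorem~\ref{thm.conj}, $\pi_2\Form(\QLoc)\cong H^{-2}(\mathrm{GC})$. This group vanishes: graphs whose vertices are all at least trivalent lie in degrees at most $-3$, and the remaining classes, represented by loops, lie in degrees divisible by $4$.

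On the other hand, $\pi_2$ of the space of dg formality morphisms is $H^{-2}$ of the derivation complex of the minimal model of $H_*(\E_3)$. By~\cite[Theorem~1.3]{Wil}, the cohomology of that complex is the completed reduced symmetric algebra
$$ \widehat{\Sym}{}^{+}\bigl((H(\mathrm{GC})\oplus k)[-4]\bigr)[4]. $$
The theta graph and the tetrahedron are independent classes of degree $-3$. Their product is a nonzero class of degree $-3-3+4=-2$. So the two spaces are not homotopy equivalent, and the Hopf structure in Theorem~\ref{thm.conj} cannot be omitted.
\end{remark}

\begin{thebibliography}{Man2}

\bibitem[Abr]{Abr} S.~Abramyan, \emph{Embedding calculus for parallelized manifolds}, arXiv:2504.05587.

\bibitem[AF1]{AF} D.~Ayala and J.~Francis, \emph{Factorization homology of topological manifolds}, J. Topol. \textbf{8} (2015).

\bibitem[AF2]{AF2} D.~Ayala and J.~Francis, \emph{Poincar\'e/Koszul duality}, Comm. Math. Phys. \textbf{365} (2019).

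\bibitem[BW]{BW} P.~Boavida de Brito and M.~Weiss, \emph{Manifold calculus and homotopy sheaves}, Homology Homotopy Appl. \textbf{15} (2013).

\bibitem[BG]{BG} A.~K.~Bousfield and V.~K.~A.~M.~Gugenheim, \emph{On PL de Rham theory and rational homotopy type}, Mem. Amer. Math. Soc. \textbf{179} (1976).

\bibitem[BK]{BK} A.~K.~Bousfield and D.~M.~Kan, \emph{Homotopy limits, completions and localizations}, Lecture Notes in Math. \textbf{304}, Springer, 1972.

\bibitem[Fre]{Fre} B.~Fresse, \emph{Homotopy of operads and Grothendieck--Teichm\"uller groups}, Math. Surveys Monogr. \textbf{217}, Amer. Math. Soc., 2017.

\bibitem[FW1]{FW1} B.~Fresse and T.~Willwacher, \emph{The intrinsic formality of $E_n$-operads}, J. Eur. Math. Soc. \textbf{22} (2020).

\bibitem[FW2]{FW2} B.~Fresse and T.~Willwacher, \emph{Mapping spaces for dg Hopf cooperads and homotopy automorphisms of the rationalization of $E_n$-operads}, arXiv:2003.02939.

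\bibitem[GK]{GK} T.~Goodwillie and J.~Klein, \emph{Multiple disjunction for spaces of smooth embeddings}, J. Topol. \textbf{8} (2015).

\bibitem[GW]{GW} T.~Goodwillie and M.~Weiss, \emph{Embeddings from the point of view of immersion theory II}, Geom. Topol. \textbf{3} (1999).

\bibitem[Hau]{Hau} R.~Haugseng, \emph{Algebras for enriched $\infty$-operads}, preprint, 2019.

\bibitem[JF1]{JF} T.~Johnson-Freyd, \emph{Poisson AKSZ theories and their quantizations}, arXiv:1307.5812.

\bibitem[JF2]{JF2} T.~Johnson-Freyd, \emph{$\mathrm{Chains}(\RR)$ does not admit a geometrically meaningful properadic homotopy Frobenius algebra structure}, arXiv:1308.3423.

\bibitem[Kon]{Kon} M.~Kontsevich, \emph{Operads and motives in deformation quantization}, Lett. Math. Phys. \textbf{48} (1999).

\bibitem[LV]{LV} P.~Lambrechts and I.~Voli\'c, \emph{Formality of the little $N$-disks operad}, Mem. Amer. Math. Soc. \textbf{230} (2014).

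\bibitem[HA]{HA} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[Man1]{Man1} M.~Mandell, \emph{$E_\infty$ algebras and $p$-adic homotopy theory}, Topology \textbf{40} (2001).

\bibitem[Man2]{Man2} M.~Mandell, \emph{Cochains and homotopy type}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{103} (2006).

\bibitem[MW]{MW} S.~Merkulov and T.~Willwacher, \emph{Deformation theory of Lie bialgebra properads}, in Geometry and Physics: A Festschrift in honour of Nigel Hitchin, Oxford Univ. Press, 2018.

\bibitem[NW]{NW} F.~Naef and T.~Willwacher, \emph{Homotopy Frobenius structures on the cohomology of a manifold}, arXiv:2606.28466.

\bibitem[Pet]{Pet} D.~Petersen, \emph{Minimal models, GT-action and formality of the little disk operad}, Selecta Math. \textbf{20} (2014).

\bibitem[Pir]{Pir} T.~Pirashvili, \emph{Dold--Kan type theorem for $\Gamma$-groups}, Math. Ann. \textbf{318} (2000).

\bibitem[Sul]{Sul} D.~Sullivan, \emph{Infinitesimal computations in topology}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{47} (1977).

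\bibitem[Val]{Val} B.~Vallette, \emph{A Koszul duality for props}, Trans. Amer. Math. Soc. \textbf{359} (2007).

\bibitem[Wei]{Wei} M.~Weiss, \emph{Embeddings from the point of view of immersion theory I}, Geom. Topol. \textbf{3} (1999).

\bibitem[WY]{WY} D.~White and D.~Yau, \emph{Smith ideals of operadic algebras in monoidal model categories}, Algebr. Geom. Topol. \textbf{24} (2024).

\bibitem[Wil]{Wil} T.~Willwacher, \emph{M.~Kontsevich's graph complex and the Grothendieck--Teichm\"uller Lie algebra}, Invent. Math. \textbf{200} (2015).

\end{thebibliography}

\end{document}
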